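\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[An irrational corner of Mather's beta function]
{A completely irrational corner of Mather's beta function on the two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The main theorem of arXiv:0909.3371 states that the $\beta$-function of a time-periodic
Tonelli Lagrangian on the two-torus has $k$ directions of differentiability at each
$k$-irrational class. No proof of it can be given at full strength, because it is false for
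$k=2$: we construct a counterexample of class $C^{\sigma}$ for every $\sigma<3$.
We also give a short proof of the cases $k=0,1$ and of the autonomous case.
\end{abstract}
\maketitle

%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%
This paper is about the homology classes at which Mather's $\beta$-function can have a corner.
We work in the framework of \cite{Mather91}, on the two-torus. Write $\T=\R/\Z$.
A function $L(x,v,t)$ on $T\T^2\times\T$ is called a Tonelli Lagrangian when it is $C^2$ and
\begin{enumerate}
\item it is superlinear in $v$
\item its Hessian in $v$ is everywhere positive definite
\item its Euler-Lagrange flow is complete.
\end{enumerate}

We identify $H_1(\T^2,\R)$ and $H^1(\T^2,\R)$ with $\R^2$. Let $\mathcal{M}_{inv}$ be the set of
compactly supported probability measures on $T\T^2\times\T$ which are preserved by the
Euler-Lagrange flow. The homology class of such a measure is $[\mu]=\int v\,d\mu$.
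Mather's functions are
\begin{align*}
\beta(h)&=\min\Big\{\int L\,d\mu \co \mu\in\mathcal{M}_{inv},\ [\mu]=h\Big\},\\
\alpha(c)&=\max_{h}\big(\langle c,h\rangle-\beta(h)\big).
\end{align*}
Both are finite and convex. The subdifferential $\partial\beta(h)$ consists of the classes $c$
for which $\alpha(c)+\beta(h)=\langle c,h\rangle$. The function $\beta$ is differentiable in $k$
directions at $h$, meaning that its tangent cone there contains a $k$-dimensional linear space,
exactly when $\dim\partial\beta(h)\leq 2-k$. For $k=2$ this is ordinary differentiability.

A class $h=(h_1,h_2)$ is $k$-irrational when the closure of $\Z h$ in $\T^2$ has dimension $k$.
Thus $0$-irrational means rational, and $2$-irrational means that $1,h_1,h_2$ are independent
over $\Q$.

For Lagrangians on the circle, $\beta$ has no corner at an irrational class
\cite{Mather90,Bangert94}. The following extension is Theorem 1.2 of \cite{low}.

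\begin{claim}\label{claim}
For every Tonelli Lagrangian on $\T^2$ and every $k\in\{0,1,2\}$, the function $\beta$ has at
least $k$ directions of differentiability at each $k$-irrational class.
\end{claim}

We do not give a simpler proof of Claim \ref{claim}. Our main result is that the claim is false.

\begin{theorem}\label{main}
Let $2\leq\sigma<3$. There exist
\begin{itemize}
\item a Tonelli Lagrangian $L\co T\T^2\times\T\longrightarrow\R$ of class $C^{\sigma}$
\item a $2$-irrational homology class $h_0$ and a cohomology class $c\neq0$
\end{itemize}
such that $\beta(h_0)=0$ and $\beta(h)\geq|\langle c,h-h_0\rangle|$ for all $h$.
In particular $\beta$ is not differentiable at $h_0$.
\end{theorem}

The following part of the claim does hold. By Theorem \ref{main}, the number $\min(k,1)$ cannot
be replaced by $k$.

\begin{theorem}\label{positive}
Let
\begin{itemize}
\item $L$ be any Tonelli Lagrangian on $\T^2$
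\item $h$ be a $k$-irrational class.
\end{itemize}
Then $\beta$ has at least $\min(k,1)$ directions of differentiability at $h$.
If $L$ is autonomous, it has at least $k$.
\end{theorem}

\begin{remark}
Here is where the argument of \cite{low} breaks down. It needs closed one-forms on
$\T^2\times\T$ which vanish near the whole Aubry set. Section 3 of \cite{low} treats the Aubry
set as a subset of $\T^2$, so the forms it considers only avoid the slice $t=0$.
\end{remark}

%%%%%%%%%%%%
\subsection{Earlier work, and an open question}
%%%%%%%%%%%%
The closest result to Theorem \ref{main} is due to Burago, Ivanov and Kleiner \cite{BIK}. They
construct finitely differentiable metrics, on tori of large dimension, whose stable norm has a
corner at a completely irrational class. Our example is in the same spirit, and the new point is
that it fits into $\T^2\times\T$.

Several ingredients are borrowed. Nested words along which an irrational linear form takes
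smaller and smaller values are the basis of Katznelson's $\alpha\beta$-sets \cite{Katznelson};
see \cite{BK} for a related self-similar example with three letters. The nested tubes are those of
Williams' solenoids \cite{Williams}, the function $u$ below is built in the manner of Whitney
\cite{Whitney}, and the Lagrangians $\frac12|v-X|^2$ are Ma\~n\'e's \cite{Mane}. The bound
$\sigma<3$ also appears in McSwiggen's Denjoy examples on $\T^2$ \cite{McSwiggen}.

We claim no novelty for Theorem \ref{positive}. Its first assertion is contained in Massart's
Theorem 3 of \cite{vmb2}. For the autonomous case see \cite{Bangert94,BIK,vmb2,low}. We follow
Massart's strategy, a quadratic estimate followed by Ferry's lemma \cite{Ferry,FFR}. Both steps
are proved directly, so that Aubry sets and Peierls barriers are not needed.

Mather's conjecture, as reported in \cite{vmb2,low}, concerns $C^{\infty}$ Lagrangians, and our
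example leaves it open.

\begin{problem}
Does Claim \ref{claim} hold for Lagrangians of class $C^3$, or of class $C^{\infty}$?
\end{problem}

%%%%%%%%%%%%
\section{Closed one-forms and corners of $\beta$}
%%%%%%%%%%%%
\subsection{A one-form dominated by a potential}
Write $\T^3=\T^2\times\T$, with coordinates $(x,t)$. A linear form on $\R^3$ is also viewed as a
constant one-form on $\T^3$. We derive Theorem \ref{main} from a statement in which no Lagrangian
appears.

\begin{theorem}\label{construction}
Let $2\leq\sigma<3$. There exist
\begin{itemize}
\item maps $X\co\T^3\longrightarrow\R^2$ and $V\co\T^3\longrightarrow[0,\infty)$ of class
$C^{\sigma}$
\item a probability measure $\nu$ on $\T^3$, invariant under the flow of $(X,1)$
\item a linear form $\xi\neq0$ on $\R^3$, a $C^1$ function $u$ on $\T^3$, and a constant $C$
\end{itemize}
such that $h_0:=\int X\,d\nu$ is $2$-irrational, $\int V\,d\nu=0$, and $|\xi+du|\leq CV$
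everywhere.
\end{theorem}

\subsection{Proof of Theorem \ref{main} assuming Theorem \ref{construction}}
Set
\[
L(x,v,t)=\tfrac12|v-X(x,t)|^2+V(x,t).
\]
With $p=v-X$ the Euler-Lagrange equation reads
\[
\dot x=X+p,\qquad \dot p=-(\partial_xX)^{T}p+\partial_xV.
\]
The right-hand sides grow at most linearly in $p$. So the flow is complete and $L$ is Tonelli.

Since $V$ vanishes on the support of $\nu$, the function $L\geq0$ vanishes along every orbit of
$(X,1)$ in this support. So do $\partial_xL$ and $\partial_vL$, hence these orbits are extremals.
The image of $\nu$ under $(x,t)\mapsto(x,X(x,t),t)$ therefore lies in $\mathcal{M}_{inv}$. Its
class is $h_0$ and its action is zero, so $\beta(h_0)=0$.

Since $X$ and $V$ are bounded and $V|v-X|\leq\frac12V^2+\frac12|v-X|^2$, there is $C'>0$ such that
\[
|(\xi+du)(v,1)|\leq CV\,(1+|X|+|v-X|)\leq C'L .
\]
For $\mu\in\mathcal{M}_{inv}$, invariance gives $\int du(v,1)\,d\mu=0$. Integrating the last
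inequality, we get
\[
|\xi(h,1)|\leq C'\beta(h)\quad\text{for all }h.
\]
In particular $\xi(h_0,1)=0$, so $\xi(h,1)=\xi(h-h_0,0)$. The class $c:=\xi(\cdot,0)/C'$
satisfies the required inequality. It is not zero, for otherwise $\xi$ would vanish on
$\R^2\times\{0\}$ and at $(h_0,1)$, hence everywhere.
\qed

%%%%%%%%%%%%
\section{Proof of Theorem \ref{construction}}
%%%%%%%%%%%%
We build open sets $U_0\supset U_1\supset\cdots$ in $\T^3$. Each one consists of three periodic
tubes which run side by side through a long box. From one step to the next, the tubes get about
$N$ times longer and $\sqrt N$ times thinner, while the periods of $\xi$ along them get about
$N^2$ times smaller.

For an integer $N\geq10$ set
\[
r=\frac{1}{400\sqrt N},\qquad \rho=\frac{800}{N^{3/2}} .
\]
Since $\sigma<3$, we may fix $N$ so large that
\begin{equation}\label{choice}
\rho<r^{\sigma}.
\end{equation}
In this section $C$ denotes various constants. They may depend on $N$, but not on the step $n$.

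\subsection{The classes $h_0$ and $\xi$}
Consider the matrix
\[
B=\begin{pmatrix}N&N&N+1\\0&N-1&N\\1&0&0\end{pmatrix},
\]
whose characteristic polynomial is
\[
P(\lambda)=\lambda^3-(2N-1)\lambda^2+(N^2-2N-1)\lambda-1 .
\]
For $i=1,2,3$ define $w_{n,i}=(m_{n,i},q_{n,i})\in\Z^2\times\Z$ by
\[
w_{0,1}=(1,0,1),\quad w_{0,2}=(0,1,1),\quad w_{0,3}=(0,0,1),\quad
w_{n+1,j}=\sum_iB_{ij}w_{n,i}.
\]
Note that $q_{n,i}\geq1$ and $q_{n,1}\geq N^n$.

\begin{lemma}\label{arith}
The vectors $m_{n,1}/q_{n,1}$ converge to a $2$-irrational class $h_0$. Moreover there exist a
linear form $\xi\neq0$ and a number $0<\theta<r\rho$ such that $|\xi(w_{n,i})|\leq\theta^n$ for
all $n$ and $i$.
\end{lemma}
\proof
The only possible rational roots of $P$ are $\pm1$. We have $P(1)=N^2-4N$ and $P(-1)=-N^2$, so $P$
is irreducible over $\Q$.

All entries of $B^2$ are positive. By the Perron-Frobenius theorem, the first column of $B^n$,
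divided by the sum of its entries, converges to an eigenvector $\pi$ of $B$ with
$\pi_1+\pi_2+\pi_3=1$. Since $w_{n,1}=\sum_i(B^n)_{i1}w_{0,i}$, we get
$m_{n,1}/q_{n,1}\to h_0:=(\pi_1,\pi_2)$. The rational row vectors which annihilate $\pi$ form a
proper $B$-invariant subspace of $\Q^3$. This subspace is zero because $P$ is irreducible. So
$\pi_1,\pi_2,\pi_3$ are independent over $\Q$, and so are $1,\pi_1,\pi_2$.

Next, $P(0)=-1$ and $P(2/N^2)\geq1-4/N-2/N^2-8/N^3>0$. So $P$ has a root $\theta$ strictly between
$0$ and $2/N^2=r\rho$. Take a row vector $\delta$ with $\delta B=\theta\delta$ and
$\max|\delta_i|=1$, and define $\xi$ by $\xi(w_{0,i})=\delta_i$. By induction
$\xi(w_{n,i})=\theta^n\delta_i$.
\qed

\subsection{Sliding squares}
Set $Q=(0,1)^2$, and for $i=1,2,3$ set
\[
I_i=\Big(\frac{2i-1}{7},\frac{2i}{7}\Big),\qquad Q_i=I_i\times I_i .
\]
Take three directed cycles $\Gamma_1,\Gamma_2,\Gamma_3$, and label their vertices in order by the
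letters of the words
\[
1^N3,\qquad 1^N2^{N-1},\qquad 1^{N+1}2^N
\]
respectively, where exponents denote repetition. Glue the cycles along their first $N$ vertices and
the $N-1$ edges between them. We call this common path the stem. The resulting graph has $3N+1$
vertices.

We write $\ell(a)$ for the label of a vertex $a$. An edge $e$ has a source $e^-$, a target $e^+$,
and the label $\ell(e):=\ell(e^+)$. Thus $\Gamma_j$ has $B_{ij}$ edges with label $i$, and the
edges of the stem have label $1$. Set $S_e=Q$ if $e$ is in the stem, and $S_e=Q_j$ if $e$ is any
other edge of $\Gamma_j$.

\begin{lemma}\label{slide}
There exist a point $z_a\in\R^2$ for each vertex $a$, and a smooth path
$p_e\co\R\longrightarrow\R^2$ for each edge $e$, such that
\begin{enumerate}
\item[(a)] $z_a+r\overline Q\subset Q_{\ell(a)}$
\item[(b)] $p_e(s)=z_{e^-}$ for $s\leq1/3$, and $p_e(s)=z_{e^+}$ for $s\geq2/3$
\item[(c)] for each $s$, the squares $p_e(s)+r\overline{S_e}$ lie in $Q$ and are pairwise disjoint.
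\end{enumerate}
\end{lemma}
\proof
The square of side $1/14$ concentric with $Q_i$ contains at least
$(\frac{1}{112r}-1)^2\geq4N$ points of $8r\Z^2$. Choose the $z_a$ among these points, with
$i=\ell(a)$, and all distinct. Then (a) holds. The points $z_a$ and $z'_a:=z_a+(4r,0)$ are distinct
points of the lattice $\Lambda=4r\Z^2$. Call streets the horizontal and vertical lines which run
halfway between the rows and columns of $\Lambda$. In the sup norm, they stay at distance at least
$2r$ from $\Lambda$.

For each edge $e$ put a marker at $z_{e^-}$, and move the markers one at a time. The marker of $e$
goes up by $2r$, follows the streets to $z'_{e^+}+(0,2r)$, and goes down to $z'_{e^+}$. When all
have arrived, translate them together by $(-4r,0)$. All this can be done inside $[1/7,6/7]^2$,
during the time interval $[1/3,2/3]$, and smoothly if the markers stop at each turn. This defines
the $p_e$. Property (b) holds, and the squares lie in $Q$.

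At any time, two markers are either at distance at least $2r$, or they lie on the same vertical
line and their edges share a source or a target. In the first case their squares are disjoint,
since the sides are at most $r$. In the second case the two edges lie outside the stem, on different
cycles $\Gamma_i$ and $\Gamma_j$. Their squares are then disjoint because
$\overline{I_i}\cap\overline{I_j}=\emptyset$.
\qed

\medskip
By (c), the sets
\[
\big\{(p_e(s)+ry,s)\co y\in\overline{S_e},\ 1/3\leq s\leq2/3\big\}
\]
are disjoint compact subsets of $Q\times(0,1)$. Take smooth functions $\psi_e(y,s)$ equal to $1$ on
these sets, with disjoint compact supports in $Q\times(0,1)$. Take a smooth function $\varphi(y)$
equal to $1$ on every $z_a+r\overline Q$, with compact support in $Q_1\cup Q_2\cup Q_3$. We choose
all of them with values in $[0,1]$. On $\R^2\times\R$ define
\[
Y(y,s)=\sum_e\psi_e(y,s)\,\dot p_e(s),\qquad
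\chi(y,s)=\varphi(y)+(1-\varphi(y))\sum_e\psi_e(y,s).
\]
Then $0\leq\chi\leq1$, and
\begin{equation}\label{model}
Y(y,s)=\dot p_e(s),\quad\chi(y,s)=1\qquad\text{for all } s\in\R,\ y\in p_e(s)+rS_e .
\end{equation}

\subsection{The nested tubes}
We define numbers $T_n$ and smooth paths $g_{n,i}\co[0,q_{n,i}]\longrightarrow\R^2$ such that
\begin{itemize}
\item $g_{n,i}$ is constant near each endpoint, and $g_{n,i}(q_{n,i})-g_{n,i}(0)=m_{n,i}$
\item $N^n/2\leq T_n\leq q_{n,i}-1/2$, and the three paths agree on $[0,T_n]$.
\end{itemize}
Take $T_0=1/2$ and $g_{0,3}=0$. Let $g_{0,1}$ go from $0$ to $(1,0)$ along the first axis during
$[0.6,0.7]$. Let $g_{0,2}$ go from $0$ to $(0,1)$ along the second axis during $[0.8,0.9]$. Both
are at rest at all other times.

Suppose step $n$ is done. List the edges of $\Gamma_j$ in order, beginning with the stem. For $e$
in $\Gamma_j$, let $w_e=(m_e,t_e)$ be the sum of the $w_{n,\ell(e')}$ over the edges $e'$ which
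precede $e$. If $e$ is in the stem, $w_e$ does not depend on $j$. Set
\begin{equation}\label{paths}
g_{n+1,j}(t_e+t)=m_e+g_{n,\ell(e)}(t)+r^np_e(t/T_n),\qquad 0\leq t\leq q_{n,\ell(e)} .
\end{equation}
By Lemma \ref{slide} (b), consecutive pieces are equal to the same constant near their junction,
and the total displacement is $\sum_iB_{ij}m_{n,i}=m_{n+1,j}$. The three new paths agree until the
end of the stem, that is, until $T_{n+1}:=(N-1)q_{n,1}\geq N^{n+1}/2$. Each cycle has an edge
outside the stem, so $T_{n+1}\leq q_{n+1,j}-1$. This completes the induction.

The last term of (\ref{paths}) has $C^3$ norm at most $Cr^n$. So the derivatives of $g_{n,i}$ of
orders $1,2,3$ are bounded independently of $n$.

Now set
\[
D_n=\big(Q\times(0,T_n)\big)\cup\bigcup_{i=1}^3\big(Q_i\times[0,q_{n,i})\big),
\]
and define $\Psi_n\co D_n\longrightarrow\R^3$ by
\[
\Psi_n(y,t)=\big(g_{n,i}(t)+r^ny,\ t\big).
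\]
Here $i$ is determined by $y\in Q_i$ when $t>T_n$, and is irrelevant otherwise. Let $U_n$ be the
projection of $\Psi_n(D_n)$ to $\T^3$.

Every point of $D_{n+1}$ can be written uniquely as $(y,t_e+t)$, where $e$ is an edge, $y\in S_e$
and $0\leq t<q_{n,\ell(e)}$. For such a point put $y'=p_e(t/T_n)+ry$. By Lemma \ref{slide}, $y'$
lies in $Q_{\ell(e^-)}$ if $t=0$, in $Q$ if $0<t<T_n$, and in $Q_{\ell(e)}$ if $t\geq T_n$. So
$(y',t)\in D_n$, and (\ref{paths}) becomes
\begin{equation}\label{nest}
\Psi_{n+1}(y,t_e+t)=w_e+\Psi_n(y',t).
\end{equation}
In particular $U_{n+1}\subset U_n$.

\begin{lemma}\label{inject}
The map $\Psi_n$ is injective modulo $\Z^3$.
\end{lemma}
\proof
For $n=0$ we have $t\in[0,1)$, so it suffices to see that the three squares $g_{0,i}(t)+Q_i$ are
disjoint in $\T^2$. This holds because they move one at a time, parallel to an axis, and the $I_i$
are disjoint. By Lemma \ref{slide} (c), the point $(y',t)$ determines $e$, and then $y$. So
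(\ref{nest}) carries injectivity from $n$ to $n+1$.
\qed

\medskip
Thus $\Psi_n$ induces diffeomorphisms of the box $Q\times(0,T_n)$, and of the three solid tori
$Q_i\times\R/q_{n,i}\Z$, onto open subsets of $\T^3$ whose union is $U_n$. Define $Y_n$ and
$\chi_n$ on $\T^3$ by
\[
Y_n(\Psi_n(y,t))=Y(y,t/T_n),\qquad \chi_n(\Psi_n(y,t))=\chi(y,t/T_n),
\]
and by zero outside $U_n$. The term $\varphi(y)$ of $\chi$ has compact support in the solid tori.
The other term of $\chi$, and $Y$, have compact support in the box. So $Y_n$ and $\chi_n$ are
smooth, with compact support in $U_n$.

Locally $y=r^{-n}(x-g_{n,i}(t))$. Hence the bounds on the derivatives of $g_{n,i}$ give
\begin{equation}\label{norms}
\|Y_n\|_{C^k}+\|\chi_n\|_{C^k}\leq Cr^{-kn}
\end{equation}
for $k=0,1,2,3$, and by interpolation for $k=\sigma$. Moreover, (\ref{model}) and (\ref{nest})
show that
\begin{equation}\label{one}
\chi_n=1\quad\text{on }U_{n+1}.
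\end{equation}

\subsection{Definition of $X$, $V$ and $\nu$}
For $i=1,2$ let $b_i$ be a smooth function on $\T$, equal to $1$ on $I_i$ and to $0$ on the other
two intervals. Set
\begin{align*}
X_0(x,t)&=b_1(x_2)\,\dot g_{0,1}(t)+b_2(x_1)\,\dot g_{0,2}(t)\qquad(0\leq t\leq1),\\
X_{n+1}&=X_n+\frac{r^n}{T_n}Y_n .
\end{align*}
We claim that
\begin{equation}\label{tangent}
X_n(\Psi_n(y,t))=\dot g_{n,i}(t)\quad\text{on }D_n,
\end{equation}
with $i$ as in the definition of $\Psi_n$. For $n=0$ this follows from the choice of $b_1,b_2$. If
it holds for $n$, then by (\ref{model}) the value of $X_{n+1}$ at the point (\ref{nest}) is
\[
\dot g_{n,\ell(e)}(t)+\frac{r^n}{T_n}\dot p_e(t/T_n),
\]
which is the derivative of (\ref{paths}). This proves the claim.

We have $r^n/T_n\leq2(r/N)^n\leq2\rho^n$. So by (\ref{choice}) and (\ref{norms}), both
\[
X:=\lim_{n\to\infty}X_n\qquad\text{and}\qquad V:=\sum_{n\geq0}\rho^n(1-\chi_n)
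\]
converge in $C^{\sigma}$. Clearly $V\geq0$. By (\ref{one}), and since $\chi_n$ vanishes outside
$U_n$,
\begin{equation}\label{potential}
V\leq C\rho^n\ \text{ on }U_n,\qquad V\geq\rho^n\ \text{ outside }U_n .
\end{equation}

Fix $y\in Q_1$. By (\ref{tangent}), the curve $t\mapsto\Psi_n(y,t)$ projects to a periodic orbit of
$(X_n,1)$ in $U_n$. The invariant probability measure $\nu_n$ on this orbit satisfies
\[
\int X_n\,d\nu_n=\frac{m_{n,1}}{q_{n,1}},\qquad\int V\,d\nu_n\leq C\rho^n .
\]
Let $\nu$ be a weak limit point of the $\nu_n$. The flows of $(X_n,1)$ converge to that of $(X,1)$,
uniformly for bounded times, so $\nu$ is invariant under the latter. We get $\int V\,d\nu=0$, and
$\int X\,d\nu$ is the $2$-irrational class $h_0$ of Lemma \ref{arith}.

\subsection{Definition of $u$}
Take a smooth function $\tau\co\R\longrightarrow[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1/4,\infty)$. By Lemma \ref{inject} we may define a function $F_n$ on the lift of $U_n$ to $\R^3$
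by
\[
F_n\big(w+\Psi_n(y,t)\big)=\xi(w)+\xi(w_{n,i})\,\tau(t-T_n),\qquad w\in\Z^3,\ (y,t)\in D_n ,
\]
with $i$ as in the definition of $\Psi_n$. It is constant on each lift of the box. On each lift of
the $i$-th solid torus it is a smooth function of $t$, since it equals $\xi(w+w_{n,i})$ on both
sides of the junction $t=q_{n,i}$. So $F_n$ is smooth, and $|dF_n|\leq C\theta^n$ by Lemma
\ref{arith}.

Set $F_{-1}=\xi$. Each difference $F_n-F_{n-1}$ is $\Z^3$-periodic, so it is a function on $U_n$.
We claim that
\[
|F_n-F_{n-1}|\leq C\theta^n\quad\text{on }U_n .
\]
For $n=0$ this holds because $\Psi_0(D_0)$ is bounded. For the other steps, observe that $w_e$ is a
sum of at most $2N$ vectors $w_{n,i}$. So at the point (\ref{nest}) we have
\[
|F_{n+1}|\leq\theta^{n+1},\qquad|F_n|\leq|\xi(w_e)|+\theta^n\leq(2N+1)\theta^n ,
\]
which proves the claim.

The function $u_n:=\chi_n\,(F_n-F_{n-1})$, extended by zero, is smooth on $\T^3$. By (\ref{norms}),
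and since $\theta<r\rho$,
\[
\|u_n\|_{C^1}\leq C(\theta/r)^n\leq C\rho^n .
\]
So $u:=\sum_{n\geq0}u_n$ is $C^1$. On the open set $U_n$ the sum $u_0+\dots+u_{n-1}$ telescopes to
$F_{n-1}-\xi$, by (\ref{one}). Therefore
\[
|\xi+du|\leq|dF_{n-1}|+\sum_{k\geq n}|du_k|\leq C\rho^n\quad\text{on }U_n .
\]
At a point which lies in every $U_n$, this gives $\xi+du=0$. At any other point, let $n$ be the
first index such that the point is not in $U_n$. Then $|\xi+du|\leq C\rho^{n-1}$ there (for $n=0$,
because $du$ is bounded), while $V\geq\rho^n$ by (\ref{potential}). Hence
$|\xi+du|\leq(C/\rho)V$ everywhere. Theorem \ref{construction} is proved, and Theorem \ref{main}
with it.
\qed

\begin{remark}
The same data give a $C^{\sigma}$ Riemannian metric on $\T^3$ whose stable norm has a corner at the
completely irrational class $(h_0,1)$, namely
\[
(1+V)^2\big(dt^2+|dx-X\,dt|^2\big).
\]
For small $\epsilon>0$ the forms $dt\pm\epsilon(\xi+du)$ have norm at most one. So the stable norm
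of any class $(m,q)$ is at least $q+\epsilon|\xi(m,q)|$. On the other hand, the closed curve
carrying $\nu_n$ has class $w_{n,1}$ and length $(1+o(1))\,q_{n,1}$. So the stable norm of
$(h_0,1)$ is $1$, and both $dt+\epsilon\xi$ and $dt-\epsilon\xi$ support the norm there.
\end{remark}

%%%%%%%%%%%%
\section{Proof of Theorem \ref{positive}}
%%%%%%%%%%%%
We use the weak KAM theorem (\cite{Fathi}; see \cite{Bernard,CIS} for the time-periodic case) in
the following form. For every $c\in\R^2$ there is a continuous function $W_c$ on $\R^2$ such that
$W_c-\langle c,\cdot\rangle$ is $\Z^2$-periodic and
\begin{equation}\label{wkam}
W_c(\gamma(n+1))-W_c(\gamma(n))\leq\int_n^{n+1}L(\gamma,\dot\gamma,t)\,dt+\alpha(c)
\end{equation}
for every $n\in\Z$ and every $C^1$ curve $\gamma\co[n,n+1]\longrightarrow\R^2$.

Take $\mu\in\mathcal{M}_{inv}$ with class $h$ and action $\beta(h)$. Call $\mu$-curve any lift to
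$\R^2$ of an extremal whose orbit lies in the support of $\mu$. Let $K$ be the set of the points
$\gamma(0)$, for all $\mu$-curves $\gamma$. It is non-empty, closed and $\Z^2$-periodic.

If $c\in\partial\beta(h)$, then (\ref{wkam}) is an equality for $\mu$-curves. Indeed, $\mu$ is the
suspension of a measure $\mu_0$ on $T\T^2$ which is invariant under the time-one map. The defect in
(\ref{wkam}) is a continuous, non-negative function of the initial condition of the extremal, and
its $\mu_0$-integral is $\beta(h)+\alpha(c)-\langle c,h\rangle=0$.

Given distinct $c_0,c_1\in\partial\beta(h)$, set $c=c_1-c_0$ and $F=W_{c_1}-W_{c_0}$. Since
$\alpha(c_1)-\alpha(c_0)=\langle c,h\rangle$, we have
\begin{equation}\label{shift}
F(x+m)=F(x)+\langle c,m\rangle,\qquad F(\gamma(1))=F(\gamma(0))+\langle c,h\rangle
\end{equation}
for all $m\in\Z^2$ and all $\mu$-curves $\gamma$.

\begin{lemma}\label{quadratic}
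There is $C$ such that $|F(x+z)-F(x)|\leq C|z|^2$ for $x\in K$ and $|z|\leq2$.
\end{lemma}
\proof
Let $\gamma$ be a $\mu$-curve with $\gamma(0)=x$. Replacing $\gamma(t)$ with $\gamma(t)+(1-|t|)z$
adds some amount $A^-(z)$ to its action on $[-1,0]$, and some amount $A^+(z)$ to its action on
$[0,1]$. By (\ref{wkam}), which is an equality for $\gamma$,
\[
-A^+(z)\leq W_{c_j}(x+z)-W_{c_j}(x)\leq A^-(z)\qquad(j=0,1).
\]
So $|F(x+z)-F(x)|\leq A^-(z)+A^+(z)$. The right-hand side and its differential vanish at $z=0$,
because $\gamma$ is an extremal. Its second derivatives are uniformly bounded for $|z|\leq2$,
because $\mu$ has compact support.
\qed

\begin{lemma}[Ferry]\label{null}
The set $F(K)$ has Lebesgue measure zero.
\end{lemma}
\proof
If a closed square $S$ of side $d\leq1$ meets $K$, then by Lemma \ref{quadratic} the oscillation of
$F$ on $S$ is at most $4Cd^2$. So the supremum $M$ of $\mathrm{Leb}(F(K\cap S))/d^2$, over all
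closed squares of side $d\leq1$, is finite.

Cut such a square into $n^2$ equal squares. If one of them misses $K$, then
$\mathrm{Leb}(F(K\cap S))\leq(1-n^{-2})Md^2$. If all of them meet $K$, then the oscillation of $F$
on $S$ is at most $8Cd^2/n$, since any two points are joined by a chain of at most $2n$ small
squares. Hence $M\leq\max\big((1-n^{-2})M,\,8C/n\big)$ for every $n$, which forces $M=0$.
\qed

\medskip
Suppose that $\partial\beta(h)$ has dimension two. For $i=1,2$ we may then choose $c_0,c_1$ so that
$c$ is $\lambda$ times the $i$-th basis vector, with $\lambda>0$. By (\ref{shift}), the image of
$F(K)/\lambda$ in $\R/\Z$ is a non-empty compact set which the rotation by $h_i$ maps into itself.
By Lemma \ref{null} it is not the whole circle, so $h_i$ is rational. Thus $k=0$, which proves the
first assertion.

Suppose now that $L$ is autonomous, $k=2$, and $\partial\beta(h)$ contains two distinct classes.
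Averaging over time translations, we may take $\mu$ invariant under them. Then $\mu$-curves stay in
$K$, where $dF=0$ by Lemma \ref{quadratic}, so $F$ is constant along them. By (\ref{shift}) we get
$\langle c,h\rangle=0$. Hence $c$ has irrational slope, and $\langle c,\Z^2\rangle$ is dense in
$\R$.

Since $h\neq0$, Birkhoff's ergodic theorem provides a $\mu$-curve $\gamma$ and a vector $l\neq0$
such that $\gamma(t)/t\to l$ as $t\to\pm\infty$. As $F-\langle c,\cdot\rangle$ is bounded, we have
$\langle c,l\rangle=0$. So every integer translate of $\gamma$ crosses the line $\R c$, and
$F(K\cap\R c)$ contains the dense set $F(\gamma(0))+\langle c,\Z^2\rangle$. But $F$ is proper on
this line, so $F(K\cap\R c)$ is closed, and therefore equals $\R$. This contradicts Lemma
\ref{null}, and the second assertion follows.
\qed

\end{document}
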